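\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{question}[lemma]{Question}

\newcommand\bC{{\mathbb C}}
\newcommand\bF{{\mathbb F}}
\newcommand\bN{{\mathbb N}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cB{{\mathcal B}}
\newcommand\cH{{\mathcal H}}
\newcommand\cQ{{\mathcal Q}}
\newcommand\cU{{\mathcal U}}
\DeclareMathOperator{\rr}{rr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}

\title{Real Rank and Corners in Maximal Tensor Squares\\ of the Calkin Algebra and Matrix Ultraproducts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We answer a question of Thiel by showing that the maximal tensor product of the Calkin algebra with itself has real rank one, in contrast with the minimal tensor product, which has real rank zero. The lower bound comes from a much stronger statement: if $A$ is either the Calkin algebra or a II$_1$ factor obtained as a tracial ultraproduct of matrix algebras, then every separable unital $C^*$-algebra is a corner of some $C^*$-completion of the algebraic tensor square of $A$. In particular, $A\otimes_{\max}A$ has ideals that are not generated by projections.
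\end{abstract}

\section{Introduction}\label{se.intro}

The \textit{real rank} $\rr(A)$ of a unital $C^*$-algebra $A$ is the least $n\ge 0$ for which the self-adjoint tuples $(a_0,\ldots,a_n)$ with $\sum a_i^2$ invertible are dense among all self-adjoint $(n+1)$-tuples. It was introduced in \cite{BP}, where it is shown that real rank zero passes to quotients and corners, and that it forces every ideal to be generated by projections. Von Neumann algebras have real rank zero, and hence so do their quotients. We will be concerned with two such quotients. One is the Calkin algebra $\cQ$, the quotient of $\cB=B(\ell^2)$ by the compact operators. The other is the \textit{matrix ultraproduct}
\begin{equation*}
  \prod\nolimits_\cU M_{d_n}=\prod_n M_{d_n}\Big/\Big\{(x_n)\ \Big|\ \lim_\cU \Tr(x_n^*x_n)/d_n=0\Big\},
\end{equation*}
where $\cU$ is a free ultrafilter on $\bN$ and $\lim_\cU d_n=\infty$; this is a II$_1$ factor.

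Real rank zero is not preserved by minimal tensor products. Counterexamples appear in \cite{KO} and \cite{PR}, and \cite[Corollary 1.2]{osaka} shows that $\rr(\cB\otimes_{\min}\cB)\ne 0$. These examples depend on a proper ideal in one of the factors, which $\cQ$ does not have. In fact $\cQ\otimes_{\min}\cQ$ is simple and purely infinite, so it has real rank zero by \cite{zhang}. For the maximal tensor product, Thiel proves in \cite[Example 4.12]{thiel} that
\begin{equation}\label{eq.thiel}
  \rr(\cB\otimes_{\max}\cB)=\rr(\cB\otimes_{\max}\cQ)=\max\{1,\rr(\cQ\otimes_{\max}\cQ)\}.
\end{equation}
He then asks the following (\cite[Question 4.13]{thiel}), and records his suspicion that the answer is not zero.

\begin{question}\label{qu.thiel}
  What is the real rank of $\cQ\otimes_{\max}\cQ$?
\end{question}

Write $\odot$ for the algebraic tensor product. If $A$ is unital and simple, then $A\odot A$ is a simple ring, so the nonzero quotients of $A\otimes_{\max}A$ are exactly the completions $A\otimes_\alpha A$ in $C^*$-norms $\alpha$. Building on \cite{JP}, Ozawa and Pisier show in \cite{OP} that there is at least a continuum of such norms when $A$ is $\cQ$ or a II$_1$ factor. To bound the real rank from below, however, we need to see inside one of the completions. This has been done for algebras that come with a convenient pair of commuting representations. The left and right regular representations of a non-abelian free group generate a $C^*$-algebra containing the compact operators (\cite{AO}), as do the left and right actions of a II$_1$ factor without property Gamma (\cite{connes}); see also \cite[Example 6.3]{KS}, where a maximal tensor product destroys pure infiniteness.

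In Section \ref{se.lower} we prove that when $A$ is $\cQ$ or a matrix ultraproduct, there is one projection $p\in A\otimes_{\max}A$ such that every separable unital $C^*$-algebra is isomorphic to $p(A\otimes_\alpha A)p$ for some $\alpha$ (Theorem \ref{th.corner}). The projection comes from property (T), and the corner is computed with Popa's deformation/rigidity techniques. It follows that $A\otimes_{\max}A$ does not have real rank zero. Section \ref{se.upper} contains the matching upper bound for $\cQ$, so the answer to Question \ref{qu.thiel} is one (Theorem \ref{th.rr}).

\section{Lower Bound: Weak Mixing and Prescribed Corners}\label{se.lower}

Throughout, $\Gamma=SL(3,\bZ)$. This group has property (T) (see \cite{BHV}), which we use in two forms. First, there are a finite set $S\subset\Gamma$ and a constant $\kappa>0$ such that in every unitary representation, the projection $P$ onto the invariant vectors satisfies
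\begin{equation}\label{eq.T}
  \|\xi-P\xi\|\le\kappa\max_{s\in S}\|s\xi-\xi\|.
\end{equation}
Second, $P$ is always the image of a single element $p_\Gamma\in C^*(\Gamma)$, the \textit{Kazhdan projection} (\cite{AW}). If a Hilbert space carries commuting left and right unitary actions of $\Gamma$, a vector $\xi$ is \textit{central} when $g\xi=\xi g$ for all $g\in\Gamma$.

Let $(N,\tau)$ be a von Neumann algebra with a faithful normal tracial state. By a \textit{$\Gamma$-$N$ module} we mean a Hilbert space $X$ with a normal right action of $N$ and a commuting unitary representation of $\Gamma$. The commutant $\End_N(X)$ of the $N$-action has a canonical semifinite trace $\Tr$, whose value on a projection is the $N$-dimension of its range, and $X\otimes_N\overline X\cong L^2(\End_N(X),\Tr)$. Here $\otimes_N$ is the Connes tensor product and $\overline X$ is the conjugate module; we refer to \cite{AP} for background. The next lemma is a standard part of Popa's intertwining theory (\cite{popa06}; see also \cite{PS}), and we recall the short argument.

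\begin{lemma}\label{le.wm}
  The following are equivalent for a $\Gamma$-$N$ module $X$.
  \begin{itemize}
  \item[(a)] $X$ has no nonzero $\Gamma$-$N$ submodule of finite $N$-dimension.
  \item[(b)] $X\otimes_NY$ has no nonzero central vector whenever $Y$ is a Hilbert space with a normal left action of $N$ and a commuting unitary right action of $\Gamma$.
  \item[(c)] $X\otimes_N\overline X$ has no nonzero central vector.
  \end{itemize}
  If these conditions hold over $N$, they also hold over every von Neumann subalgebra $N_0\subseteq N$.
\end{lemma}
\begin{proof}
  A nonzero central vector $\zeta\in X\otimes_NY$ defines a nonzero normal positive functional $T\mapsto\langle (T\otimes 1)\zeta,\zeta\rangle$ on $\End_N(X)$, invariant under conjugation by $\Gamma$. Its density with respect to $\Tr$ commutes with $\Gamma$ and has a nonzero spectral projection of finite trace. Thus (a) implies (b), and (c) is a special case of (b). The projection onto a submodule of finite dimension is a central vector in $L^2(\End_N(X),\Tr)$, so (c) implies (a). The last claim follows from $X\otimes_{N_0}Y\cong X\otimes_N(L^2(N)\otimes_{N_0}Y)$.
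\end{proof}

Such a module is called \textit{weakly mixing over $N$}. Taking conjugates in (b) gives the mirror statement for spaces of the form $Y\otimes_N\overline X$.

Now fix irreducible unitary representations $\pi_n$ of $\Gamma$ on spaces $H_n$ of finite dimension $d_n$, with $\lim_\cU d_n=\infty$, and set
\begin{equation*}
  M=\prod\nolimits_\cU B(H_n),\qquad u_g=(\pi_n(g))_n\in M.
\end{equation*}
Every matrix ultraproduct arises this way. Indeed, for each prime $\ell$ the doubly transitive action of $\Gamma$ on the projective plane over $\bZ/\ell$ gives an irreducible representation of dimension $\ell^2+\ell$. The ratios of consecutive primes tend to $1$, and a matrix ultraproduct is unchanged if $d_n$ is replaced by $d_n'$ with $\lim_\cU d_n'/d_n=1$.

Applying Schur's lemma and \eqref{eq.T} to the conjugation action on each $B(H_n)$ gives
\begin{equation}\label{eq.gap}
  \|x-\tau(x)1\|_2\le\kappa\max_{s\in S}\|u_sx-xu_s\|_2
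\end{equation}
for $x\in M$, and then for $x\in L^2(M)$. In particular $u(\Gamma)'\cap M=\bC$, so every von Neumann algebra $N$ with $u(\Gamma)\subset N\subseteq M$ is a factor. We call such an $N$ \textit{$\Gamma$-closed} if $L^2(M)\ominus L^2(N)$ is weakly mixing over $N$.

Our first goal is to find a $\Gamma$-closed subalgebra with a free group factor as a free factor. We write $\Tr$ for the trace on $M_k(M)$ with $\Tr(1)=k$, and $\|x\|_2^2=\tau(xx^*)$ for a row $x\in M^{1\times k}$.

\begin{lemma}\label{le.row}
  Suppose $u(\Gamma)\subset N\subseteq M$ and $N$ is not $\Gamma$-closed. Then there are a projection $q\in M_k(N)$, a homomorphism $\delta$ from $\Gamma$ to the unitary group of $qM_k(N)q$, and a row $x\in M^{1\times k}$ such that
  \begin{itemize}
  \item the $\Gamma$-$N$ module $Z=qL^2(N)^k$, on which $\Gamma$ acts through $\delta$, embeds in $L^2(M)\ominus L^2(N)$;
  \item the entries of $x$ are orthogonal to $N$, $xx^*=1$, and $u_gx=x\delta(g)$ for all $g\in\Gamma$;
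  \item $\delta(\Gamma)'\cap qM_k(N)q=\bC q$.
  \end{itemize}
\end{lemma}
\begin{proof}
  Since $N$ is a factor, any nonzero $\Gamma$-$N$ submodule of $L^2(M)\ominus L^2(N)$ of finite dimension is the range of an $N$-linear isometry $V$ defined on some $qL^2(N)^k$. Put $\delta(g)=V^*u_gV$, and let $x_i\in L^2(M)$ be the image under $V$ of the $i$th column of $q$. The row $x=(x_1,\ldots,x_k)$ satisfies $xq=x$ and $u_gx=x\delta(g)$. Hence $xx^*\in L^1(M)$ commutes with $u(\Gamma)$, so it is a nonzero scalar. It follows that the $x_i$ are bounded, and we may rescale so that $xx^*=1$.

  Now $x^*x\le q$ is a projection of trace $1$. This shows that \textit{every} nonzero $\Gamma$-$N$ submodule of $L^2(M)\ominus L^2(N)$ has dimension at least $1$. We could therefore have started with a minimal one, and minimality is the third condition.
\end{proof}

\begin{lemma}\label{le.sep}
  There is a $\Gamma$-closed subalgebra $N_0\subset M$ with separable predual.
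\end{lemma}
\begin{proof}
  For $k\ge 1$, define $\varepsilon_k>0$ by $4\kappa^2\varepsilon_k^2=1/(2k)$. Given any tuple $c=(c_s)_{s\in S}$ in $M_k(M)$, let $T(c)$ be the set of rows $x\in M^{1\times k}$ with
  \begin{equation*}
    xx^*=1,\qquad \|u_sx-xc_s\|_2<\varepsilon_k,\qquad \|u_s^*x-xc_s^*\|_2<\varepsilon_k\qquad (s\in S).
  \end{equation*}
  For $x,y\in T(c)$, the identity
  \begin{equation*}
    u_sxy^*-xy^*u_s=(u_sx-xc_s)y^*+x(yc_s^*-u_s^*y)^*
  \end{equation*}
  and \eqref{eq.gap} give $\|xy^*-\tau(xy^*)1\|_2\le 2\kappa\varepsilon_k$. So if $x$ and $y$ are orthogonal, in the sense that $\tau(xy^*)=0$, then
  \begin{equation*}
    \Tr(x^*x\,y^*y)=\|xy^*\|_2^2\le \frac 1{2k}.
  \end{equation*}
  Suppose $y_1,\ldots,y_m\in T(c)$ are pairwise orthogonal and let $h=\sum y_i^*y_i$, a sum of $m$ projections of trace $1$. By the Cauchy-Schwarz inequality,
  \begin{equation*}
    m^2=\Tr(h)^2\le k\Tr(h^2)\le km+\frac{m^2}2,
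  \end{equation*}
  so $m\le 2k$. We may thus choose, for every $c$, a finite set $F(c)\subseteq T(c)$ that is maximal among pairwise orthogonal subsets.

  By closing off in countably many steps, we find a countable $*$-algebra $R\subset M$ over $\bQ(i)$ which contains $u(\Gamma)$, and which contains the entries of all members of $F(c)$ whenever the entries of $c$ lie in $R$. Let $N_0=R''$, and suppose it is not $\Gamma$-closed. Take $x$ and $\delta$ from Lemma \ref{le.row}. If $c_s\in M_k(R)$ is close enough to $\delta(s)$ in the $2$-norm for each $s\in S$, then $x\in T(c)$. But $x$ is orthogonal to every row with entries in $N_0$, which contradicts the maximality of $F(c)$.
\end{proof}

Let $\bF$ be the free group on countably many generators. By Voiculescu's asymptotic freeness theorem (\cite{voic98}; see also \cite{popa14}), given any subalgebra with separable predual in a matrix ultraproduct, the ultraproduct contains a sequence of free Haar unitaries that is free from that subalgebra. We fix $N_0$ as in Lemma \ref{le.sep}, along with the resulting copy
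\begin{equation}\label{eq.N}
  N=N_0*L(\bF)\subset M
\end{equation}
of the tracial free product. The point of the next proof is that a property (T) group cannot sit in a free product in an essentially new position. This principle, and the malleability argument that establishes it, are due to Popa \cite{popa06} and Ioana, Peterson, and Popa \cite{IPP}. We give the details in the form we need.

\begin{proposition}\label{pr.free}
  The algebra $N$ in \eqref{eq.N} is $\Gamma$-closed.
\end{proposition}
\begin{proof}
  Suppose not, and take $q$, $\delta$, and $Z$ from Lemma \ref{le.row}. As a $\Gamma$-$N_0$ module, $Z$ embeds in $L^2(M)\ominus L^2(N_0)$, so it is weakly mixing over $N_0$.

  Form the abstract free product $\widetilde N=N_0*L(\bF)*L(\bF)$. We identify $N$ with the subalgebra generated by $N_0$ and the first copy of $L(\bF)$, and let $N_1$ be generated by $N_0$ and the second copy, so that $\widetilde N=N*_{N_0}N_1$. The two copies of $L(\bF)$ are generated by free semicircular families $(r_i)$ and $(r_i')$. By \cite[\S 2.6]{VDN}, the formulas
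  \begin{equation*}
    \theta_t(r_i)=(\cos t)r_i+(\sin t)r_i',\qquad \theta_t(r_i')=-(\sin t)r_i+(\cos t)r_i',\qquad \theta_t|_{N_0}=\mathrm{id}
  \end{equation*}
  define a one-parameter group of trace-preserving automorphisms of $\widetilde N$, pointwise continuous in the $2$-norm, with $\theta_{\pi/2}(N)=N_1$. We apply $\theta_t$ to matrices entrywise, and set
  \begin{equation*}
    I_t=\{v\in qM_k(\widetilde N)\theta_t(q)\ |\ \delta(g)v=v\,\theta_t(\delta(g))\text{ for all }g\in\Gamma\}.
  \end{equation*}

  \vspace{.07 in}

  {\bf 1: $I_{\pi/2}=0$ and $I_0=\bC q$.} Let $Y^\circ\subset L^2(\widetilde N)$ be the closed span of the alternating products of elements of $N_1\ominus N_0$ and $N\ominus N_0$ whose first letter is in $N_1\ominus N_0$, and let $Y=L^2(N_0)\oplus Y^\circ$. Both are left $N_0$-modules. The space $Y$ is invariant under right multiplication by $N_1$, and $Y^\circ$ under right multiplication by $N$. By freeness over $N_0$, multiplication induces identifications
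  \begin{equation*}
    L^2(\widetilde N)\cong L^2(N)\otimes_{N_0}Y,\qquad L^2(\widetilde N)\ominus L^2(N)\cong L^2(N)\otimes_{N_0}Y^\circ,
  \end{equation*}
  of $N$-$N_1$ bimodules and of $N$-$N$ bimodules, respectively.

  Under the first identification, an element of $I_{\pi/2}$ is a central vector in $Z\otimes_{N_0}\big(Y^{1\times k}\theta_{\pi/2}(q)\big)$, where $\Gamma$ acts on the right through $\theta_{\pi/2}\circ\delta$. It vanishes by Lemma \ref{le.wm}. Under the second, the component of an element of $I_0$ orthogonal to $M_k(N)$ is a central vector in $Z\otimes_{N_0}\big((Y^\circ)^{1\times k}q\big)$, and it also vanishes. Hence $I_0=\delta(\Gamma)'\cap qM_k(N)q=\bC q$.

  \vspace{.07 in}

  {\bf 2: $I_{\pi/2}\ne 0$.} Consider the unitary representation $v\mapsto\delta(g)v\,\theta_t(\delta(g))^*$ of $\Gamma$ on the space $qL^2(M_k(\widetilde N))\theta_t(q)$. As $t\to 0$, the vector $q\theta_t(q)$ and its translates by $S$ all converge to $q$ in the $2$-norm. Take $t=\pi/(2m)$ with $m$ large. By \eqref{eq.T}, the projection $v$ of $q\theta_t(q)$ onto the invariant vectors is nonzero. It is bounded, as it lies in the closed convex hull of an orbit of contractions, so $v\in I_t$.

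  We have $vv^*\in I_0=\bC q$ and $v^*v\in\theta_t(I_0)=\bC\theta_t(q)$, so after rescaling, $vv^*=q$ and $v^*v=\theta_t(q)$. The product
  \begin{equation*}
    v\,\theta_t(v)\,\theta_{2t}(v)\cdots\theta_{(m-1)t}(v)
  \end{equation*}
  is then a partial isometry with range projection $q$, and it belongs to $I_{\pi/2}$. This contradicts step 1.
\end{proof}

The free factor $L(\bF)$ lets us twist the standard bimodule $L^2(N)$ by an arbitrary representation of $\bF$, without disturbing $\Gamma$. This is a version of Fell's absorption principle, which is used in a similar way in \cite{OP} to produce $C^*$-norms for reduced group algebras.

\begin{lemma}\label{le.twist}
  Let $\sigma$ be a unitary representation of $\bF$ on a Hilbert space $L$, and let $D=C^*(\sigma(\bF))$. There is a normal $N$-$N$ bimodule $K$ whose space of central vectors can be identified with $L$, in such a way that the compressions to $L$ of the operators $\xi\mapsto a\xi b$, for $a,b\in N$, span a dense subspace of $D$.
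\end{lemma}
\begin{proof}
  Let $w_h$, $h\in\bF$, be the canonical unitaries in $L(\bF)$. Assign the degree $h_1\cdots h_m\in\bF$ to a word $a_0w_{h_1}a_1\cdots w_{h_m}a_m$ with $a_i\in N_0$. By induction on $m$, a word of nontrivial degree is a linear combination of words in which $m\ge 1$, all $h_i$ are nontrivial, and $\tau(a_i)=0$ for $0<i<m$. It therefore has trace zero. Consequently
  \begin{equation*}
    L^2(N)=\bigoplus_{h\in\bF}L^2(N)_h,
  \end{equation*}
  where $L^2(N)_h$ is the closed span of the words of degree $h$. We write $a_h$ for the components of $a\in L^2(N)$.

  Let $K=L^2(N)\otimes L$, and let $W$ be the unitary that acts on $L^2(N)_h\otimes L$ as $1\otimes\sigma(h)$. We let $N$ act on the right through the first tensor factor, and on the left by $a\mapsto W(a\otimes 1)W^*$. A word $a$ of degree $h$ then acts on the left as $a\otimes\sigma(h)$, so these two normal actions commute. Since $u(\Gamma)\subset N_0$, the group $\Gamma$ acts on the first tensor factor only, and by \eqref{eq.gap} the central vectors are $1\otimes L$. Finally,
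  \begin{equation*}
    \langle a(1\otimes\eta)b,\,1\otimes\eta'\rangle=\langle W(a\otimes\eta),\,b^*\otimes\eta'\rangle=\sum_{h\in\bF}\langle a_h,(b^*)_h\rangle\,\langle\sigma(h)\eta,\eta'\rangle.
  \end{equation*}
  The compression in question is thus $\sum_h\langle a_h,(b^*)_h\rangle\sigma(h)$. The absolute values of the coefficients have sum at most $\|a\|_2\|b\|_2$, so this operator lies in $D$. The choice $a=w_h$, $b=w_h^*$ gives $\sigma(h)$.
\end{proof}

It remains to induce $K$ from $N$ to the algebra $A$ of interest without creating new central vectors. If $A$ is a matrix ultraproduct, we take $M=A$ in the discussion above. If $A=\cQ$, we take for $M$ the ultraproduct associated to any sequence $\pi_n$ with strictly increasing dimensions satisfying
\begin{equation}\label{eq.lac}
  \frac{d_1+\cdots+d_{n-1}}{d_n}\to 0.
\end{equation}
The idea of studying $\bigoplus\pi_n$ modulo the compact operators goes back to \cite{voic90} and \cite{wass}.

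\begin{lemma}\label{le.induce}
  In either case there are a homomorphism $g\mapsto v_g$ from $\Gamma$ to the unitary group of $A$, and a Hilbert space $X$ with a unital representation of $A$ and a commuting normal right action of $N$, such that
  \begin{itemize}
  \item $X=L^2(N)\oplus X^\circ$ as a $\Gamma$-$N$ module, where $\Gamma$ acts on $L^2(N)$ through $u$ and $X^\circ$ is weakly mixing over $N$;
  \item the map $E:A\to\End_N(L^2(N))=N$ given by compression to $L^2(N)$ is onto.
  \end{itemize}
\end{lemma}
\begin{proof}
  If $A=M$, take $v=u$ and $X=L^2(M)$, and apply Proposition \ref{pr.free}.

  If $A=\cQ$, realize it on $H=\bigoplus H_n$. Let $v_g$ be the image of $\bigoplus\pi_n(g)$ in $\cQ$, and let $z_n$ be the projection onto $H_n$. Define $X$ as the Hausdorff completion of the space of norm-bounded sequences $x=(x_n)$, $x_n\in B(H_n,H)$, under
  \begin{equation*}
    \langle x,y\rangle=\lim_\cU\Tr(y_n^*x_n)/d_n.
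  \end{equation*}
  Right multiplication gives an action of $M$, which is well defined and normal because $\langle xm,y\rangle=\tau(y^*xm)$, where $y^*x=(y_n^*x_n)\in M$. Left multiplication gives a commuting representation of $B(H)$. Finite-rank operators act as zero since $d_n\to\infty$, so this is a representation of $\cQ$.

  Writing $x_n=z_nx_n+(1-z_n)x_n$ splits $X$ as a $\Gamma$-$M$ module into $L^2(M)\oplus X_1$. The compression of $a\in B(H)$ to $L^2(M)$ is left multiplication by $(z_naz_n)\in M$. Block diagonal operators already give all of $M$, so $E$ is onto. Put $X^\circ=(L^2(M)\ominus L^2(N))\oplus X_1$. By Proposition \ref{pr.free} and Lemma \ref{le.wm}, it is now enough to show that $X_1\otimes_M\overline{X_1}$ has no nonzero central vector.

  For bounded sequences $x,y,x',y'$ we have
  \begin{equation*}
    \langle x\otimes\overline y,\,x'\otimes\overline{y'}\rangle=\tau(x'^*x\,y^*y')=\lim_\cU\Tr\big((x_n'y_n'^*)^*x_ny_n^*\big)/d_n.
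  \end{equation*}
  Hence $x\otimes\overline y\mapsto(x_ny_n^*/\sqrt{d_n})$ embeds $X_1\otimes_M\overline{X_1}$ isometrically in the ultrapower of the Hilbert-Schmidt class of $H$, and it intertwines the conjugation actions of $\Gamma$. The Kazhdan projection is a norm limit of elements of the group ring, so it acts on the ultrapower coordinatewise. In each coordinate it is the projection $P$ onto the closed span of the $z_m$, as the $\pi_m$ are irreducible and pairwise inequivalent.

  Suppose that $x_n$ and $y_n$ are contractions with $z_nx_n=0$, and let $t_m=\Tr(z_mx_ny_n^*)$. Then $t_n=0$, $|t_m|\le d_m$, and $\sum_m|t_m|\le d_n$. Treating $m<n$ and $m>n$ separately,
  \begin{equation*}
    \frac 1{d_n}\|P(x_ny_n^*)\|_{\mathrm{HS}}^2=\frac 1{d_n}\sum_m\frac{|t_m|^2}{d_m}\le\frac{d_1+\cdots+d_{n-1}}{d_n}+\frac{d_n}{d_{n+1}},
  \end{equation*}
  which tends to $0$ by \eqref{eq.lac}. So $p_\Gamma$ annihilates a total subset of $X_1\otimes_M\overline{X_1}$, as required.
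\end{proof}

We can now assemble the pieces.

\begin{theorem}\label{th.corner}
  Let $A$ be the Calkin algebra or a matrix ultraproduct. There is a projection $p\in A\otimes_{\max}A$ with the following property: for every nonzero separable unital $C^*$-algebra $D$, there is a $C^*$-norm $\alpha$ on $A\odot A$ such that
  \begin{equation*}
    p\,(A\otimes_\alpha A)\,p\cong D.
  \end{equation*}
\end{theorem}
\begin{proof}
  Transposition identifies $A$ with $A^{\mathrm{op}}$, so we may work in $C=A\otimes_{\max}A^{\mathrm{op}}$. Let $p$ be the image of $p_\Gamma$ under the homomorphism $C^*(\Gamma)\to C$ defined by $g\mapsto v_g\otimes(v_g^*)^{\mathrm{op}}$. On any $A$-$A$ bimodule, $p$ acts as the projection onto the central vectors.

  Represent $D$ faithfully and unitally on a Hilbert space $L$. It is generated by countably many unitaries, so $D=C^*(\sigma(\bF))$ for some representation $\sigma$. With $K$ as in Lemma \ref{le.twist} and $X$ as in Lemma \ref{le.induce}, let $\rho$ be the representation of $C$ on the $A$-$A$ bimodule
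  \begin{equation*}
    \cH=X\otimes_NK\otimes_N\overline X=K\ \oplus\ \big(K\otimes_N\overline{X^\circ}\big)\ \oplus\ \big(X^\circ\otimes_NK\otimes_N\overline X\big).
  \end{equation*}
  Each summand is invariant under both actions of $\Gamma$, and by Lemma \ref{le.wm} the last two have no nonzero central vectors. Therefore $\rho(p)$ is the projection onto $L\subset K$.

  The compression of $\rho(a\otimes b^{\mathrm{op}})$ to $K$ is $\xi\mapsto E(a)\xi E(b)$, and $E$ maps $A$ onto $N$. By Lemma \ref{le.twist}, the operators $\rho(p(a\otimes b^{\mathrm{op}})p)$ span a dense subspace of $D$. That is, $\rho(p)\rho(C)\rho(p)=D$. Finally, $A\odot A^{\mathrm{op}}$ is a tensor product of central simple algebras and hence is simple, so $\alpha(\cdot)=\|\rho(\cdot)\|$ is a $C^*$-norm on it, with completion $\rho(C)$.
\end{proof}

Different choices of $D$ rule out different regularity properties.

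\begin{corollary}\label{cor.lower}
  Let $A$ be the Calkin algebra or a matrix ultraproduct.
  \begin{itemize}
  \item[(a)] $A\otimes_{\max}A$ has an ideal that is not generated by projections. In particular, its real rank is not zero.
  \item[(b)] $A\otimes_{\max}A$ has an irreducible representation whose image contains the compact operators.
  \item[(c)] Some $C^*$-completion of $A\odot A$ contains a non-unitary isometry, even when $A$ is a matrix ultraproduct.
  \end{itemize}
\end{corollary}
\begin{proof}
  The ideal of $A\otimes_\alpha A$ generated by $p$ is Morita equivalent to $D$. If $D=C([0,1])$, it contains an ideal $I$ with primitive spectrum $(0,1]$. A nonzero projection generates an ideal with nonempty compact spectrum, and $(0,1]$ has no nonempty compact open subset, so $I$ contains no nonzero projection. The preimage of $I$ in $A\otimes_{\max}A$ is then not generated by projections, which proves (a). For (b), take $D=\bC$, so that $p$ generates a copy of the compact operators on some Hilbert space. For (c), take $D$ containing a non-unitary isometry $y$, and consider $y+(1-p)$.
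\end{proof}

Parts (a) and (b) pass to the maximal tensor square of any $C^*$-algebra that has $A$ as a quotient, such as $\cB$, $\prod M_n$, or $\prod M_n/\bigoplus M_n$.

\section{Upper Bound: Perturbations and Remaining Cases}\label{se.upper}

Theorem \ref{th.corner} produces corners of arbitrarily large real rank, but the real rank of a corner can exceed that of the whole algebra. In this section we show that the kernel of the map onto the minimal tensor product is too small to push the real rank above one. Let $A$ and $B$ be unital, simple, purely infinite $C^*$-algebras, and put
\begin{equation*}
  C=A\otimes_{\max}B,\qquad J=\ker(C\to A\otimes_{\min}B).
\end{equation*}
By a theorem of Kirchberg (\cite[Theorem 4.1.10]{rordam}), $C/J$ is simple and purely infinite, so it has real rank zero by \cite{zhang}.

\begin{lemma}\label{le.room}
  For every $j\in J$ and $\gamma>0$, there is an isometry $s\in C$ with $\|js\|<\gamma$.
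\end{lemma}
\begin{proof}
  Fix a pure state $\varphi$ on $A$. By the excision theorem of \cite{AAP}, there is a net of positive elements $e_i\in A$ of norm one with $\|e_iae_i-\varphi(a)e_i^2\|\to 0$ for all $a\in A$. Given $0<\varepsilon<1$, the element $c=(e_i-(1-\varepsilon))_+$ is nonzero, so $y^*cy=1$ for some $y\in A$. Then $v=c^{1/2}y$ is an isometry with $\|e_iv-v\|\le\varepsilon$. In this way we obtain a net of isometries $v_\lambda\in A$ with $v_\lambda^*av_\lambda\to\varphi(a)1$ for all $a\in A$. It follows that
  \begin{equation*}
    (v_\lambda\otimes 1)^*x(v_\lambda\otimes 1)\to 1\otimes(\varphi\otimes\mathrm{id})(x)
  \end{equation*}
  for $x\in A\odot B$, and hence for all $x\in C$. The slice map $\varphi\otimes\mathrm{id}$ factors through $A\otimes_{\min}B$, so the limit is zero when $x=j^*j$.
\end{proof}

\begin{proposition}\label{pr.upper}
  If $A$ and $B$ are unital, simple, and purely infinite, then $\rr(A\otimes_{\max}B)\le 1$.
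\end{proposition}
\begin{proof}
  Let $a,b\in C$ be self-adjoint and let $\varepsilon>0$. Since $C/J$ has real rank zero, after an arbitrarily small perturbation we may assume that $a$ is invertible modulo $J$. Choose a continuous function $0\le f\le 1$ with $f(0)=1$ that vanishes on the spectrum of $a+J$, so that $e=f(a)$ lies in $J$. Fix $0<\gamma<\varepsilon/(1+\varepsilon)$. Lemma \ref{le.room}, applied to $(e^2+be^2b)^{1/2}\in J$, gives an isometry $s$ with $\|s^*e\|<\gamma$ and $\|s^*be\|<\gamma$. The self-adjoint element
  \begin{equation*}
    b'=b+\varepsilon(se+es^*)
  \end{equation*}
  is within $2\varepsilon$ of $b$, and
  \begin{equation}\label{eq.perturb}
    \|s^*b'e-\varepsilon e^2\|=\|s^*be+\varepsilon s^*es^*e\|\le(1+\varepsilon)\gamma<\varepsilon.
  \end{equation}
  If $a^2+b'^2$ were not invertible, some representation of $C$ would have a unit vector $\xi$ with $a\xi=b'\xi=0$. Then $e\xi=\xi$, so $(s^*b'e-\varepsilon e^2)\xi=-\varepsilon\xi$, contradicting \eqref{eq.perturb}.
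\end{proof}

The two bounds together answer Question \ref{qu.thiel}.

\begin{theorem}\label{th.rr}
  The $C^*$-algebra $\cQ\otimes_{\max}\cQ$ has real rank one. Consequently, so do $\cB\otimes_{\max}\cQ$ and $\cB\otimes_{\max}\cB$.
\end{theorem}
\begin{proof}
  The first claim is Corollary \ref{cor.lower}(a) together with Proposition \ref{pr.upper}, and the second then follows from \eqref{eq.thiel}.
\end{proof}

Proposition \ref{pr.upper} also applies to type III factors with separable predual, but our proof of the lower bound does not. Lemma \ref{le.induce} relies on each $\pi_n$ occurring in $H$ with multiplicity one, whereas a finite-dimensional representation of $\Gamma$ in a corner of a diffuse factor always has a diffuse relative commutant. We leave this case open.

\begin{question}
  If $A$ is a type III factor with separable predual, is the real rank of $A\otimes_{\max}A$ zero or one?
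\end{question}

\begin{thebibliography}{99}

\bibitem{AAP} C.~A. Akemann, J.~Anderson, and G.~K. Pedersen. Excising states of $C^*$-algebras. {\em Canad. J. Math.}, 38:1239--1260, 1986.

\bibitem{AO} C.~A. Akemann and P.~A. Ostrand. On a tensor product $C^*$-algebra associated with the free group on two generators. {\em J. Math. Soc. Japan}, 27:589--599, 1975.

\bibitem{AW} C.~A. Akemann and M.~E. Walter. Unbounded negative definite functions. {\em Canad. J. Math.}, 33:862--871, 1981.

\bibitem{AP} C.~Anantharaman and S.~Popa. {\em An introduction to II$_1$ factors}. Book manuscript.

\bibitem{BHV} B.~Bekka, P.~de~la Harpe, and A.~Valette. {\em Kazhdan's property (T)}. Cambridge University Press, 2008.

\bibitem{BP} L.~G. Brown and G.~K. Pedersen. $C^*$-algebras of real rank zero. {\em J. Funct. Anal.}, 99:131--149, 1991.

\bibitem{connes} A.~Connes. Classification of injective factors. {\em Ann. of Math. (2)}, 104:73--115, 1976.

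\bibitem{IPP} A.~Ioana, J.~Peterson, and S.~Popa. Amalgamated free products of weakly rigid factors and calculation of their symmetry groups. {\em Acta Math.}, 200:85--153, 2008.

\bibitem{JP} M.~Junge and G.~Pisier. Bilinear forms on exact operator spaces and $B(H)\otimes B(H)$. {\em Geom. Funct. Anal.}, 5:329--363, 1995.

\bibitem{KS} E.~Kirchberg and A.~Sierakowski. Filling families and strong pure infiniteness. arXiv:1503.08519.

\bibitem{KO} K.~Kodaka and H.~Osaka. Real rank of tensor products of $C^*$-algebras. {\em Proc. Amer. Math. Soc.}, 123:2213--2215, 1995.

\bibitem{osaka} H.~Osaka. Certain $C^*$-algebras with non-zero real rank and extremal richness. {\em Math. Scand.}, 85:79--86, 1999.

\bibitem{OP} N.~Ozawa and G.~Pisier. A continuum of $C^*$-norms on $B(H)\otimes B(H)$ and related tensor products. {\em Glasg. Math. J.}, 58:433--443, 2016.

\bibitem{PR} C.~Pasnicu and M.~R{\o}rdam. Tensor products of $C^*$-algebras with the ideal property. {\em J. Funct. Anal.}, 177:130--137, 2000.

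\bibitem{PS} J.~Peterson and T.~Sinclair. On cocycle superrigidity for Gaussian actions. {\em Ergodic Theory Dynam. Systems}, 32:249--272, 2012.

\bibitem{popa06} S.~Popa. Strong rigidity of II$_1$ factors arising from malleable actions of $w$-rigid groups, I. {\em Invent. Math.}, 165:369--408, 2006.

\bibitem{popa14} S.~Popa. Independence properties in subalgebras of ultraproduct II$_1$ factors. {\em J. Funct. Anal.}, 266:5818--5846, 2014.

\bibitem{rordam} M.~R{\o}rdam. Classification of nuclear, simple $C^*$-algebras. In volume 126 of {\em Encyclopaedia Math. Sci.}, pages 1--145. Springer, 2002.

\bibitem{thiel} H.~Thiel. Real rank of some multiplier algebras. arXiv:2402.01022.

\bibitem{voic90} D.~Voiculescu. Property T and approximation of operators. {\em Bull. London Math. Soc.}, 22:25--30, 1990.

\bibitem{voic98} D.~Voiculescu. A strengthened asymptotic freeness result for random matrices with applications to free entropy. {\em Internat. Math. Res. Notices}, (1):41--63, 1998.

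\bibitem{VDN} D.~Voiculescu, K.~Dykema, and A.~Nica. {\em Free random variables}. American Mathematical Society, 1992.

\bibitem{wass} S.~Wassermann. $C^*$-algebras associated with groups with Kazhdan's property $T$. {\em Ann. of Math. (2)}, 134:423--431, 1991.

\bibitem{zhang} S.~Zhang. A property of purely infinite simple $C^*$-algebras. {\em Proc. Amer. Math. Soc.}, 109:717--720, 1990.

\end{thebibliography}

\end{document}
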